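\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tw}{\tilde w}

\begin{document}

\title[A short proof of gradient decay]{A short proof of gradient decay for the
Boltzmann equation with non-isothermal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Kim proved that, in a strictly convex domain with a non-isothermal diffuse wall,
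near-equilibrium solutions of the Boltzmann equation lie in $W^{1,p}_x$ for $p<3$ and
converge exponentially in that space to the steady state. We give a short proof. The bounded
solution satisfies a fixed point equation that is contractive both in the supremum norm and
in a weighted $C^1$ norm. One argument covers the steady and the unsteady problem, and the
gradient bounds need no hypothesis on the initial time derivative.
\end{abstract}

\maketitle

\section{Introduction}

A dilute gas of hard spheres in a container $\Om\subset\R^3$ is described by the Boltzmann
equation
\begin{equation}\label{F}
\p_tF+v\cdot\nabla_xF=Q(F,F)\quad\text{in }\R_+\times\Om\times\R^3,
\end{equation}
where
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|
\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\dd\omega\dd u,
\]
$u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. We are interested in
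bounds on $\nabla_xF$ that hold for all time. Uniform smoothness is, for instance, a
hypothesis in the convergence theory of Desvillettes and Villani \cite{DV}. The wall has
outward normal $n(x)$ and temperature $T_W(x)$, and it reflects diffusely: for $x\in\p\Om$
and $n(x)\cdot v<0$,
\begin{equation}\label{bc}
F(t,x,v)=M_W(x,v)\int_{n(x)\cdot u>0}F(t,x,u)\,n(x)\cdot u\dd u,\qquad
M_W=\frac{e^{-|v|^2/2T_W(x)}}{2\pi T_W(x)^2}.
\end{equation}

For nearly constant $T_W$, Esposito, Guo, Kim and Marra \cite{EGKM}, building on \cite{G},
constructed a steady solution $F_s$ and proved its exponential stability in $L^\infty$.
Derivatives are more delicate. In a non-convex domain discontinuities can enter the
interior \cite{K}. In a strictly convex domain, Guo, Kim, Tonon and Trescases \cite{GKTT}
obtained weighted $C^1$ bounds, and $W^{1,p}$ bounds for $p<2$, on finite time intervals.
Derivatives of steady solutions were estimated in \cite{CHK1} for the linearized equation
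and in \cite{CK1} for the nonlinear one. Chen and Kim \cite{CK2} then proved the following.

\begin{theorem}[Chen--Kim, informal statement]\label{thm:informal}
Let $\Om$ be strictly convex and $C^3$, and let $T_W\in C^1(\p\Om)$ be uniformly close to a
constant $T_0$. Let $\mu$ be the Maxwellian of temperature $T_0$, and let $p<3$. Then
$\mu^{-1/2}\nabla_xF_s\in L^p(\Om\times\R^3)$. Suppose that $F(0)$ has the mass of $F_s$,
satisfies \eqref{bc}, is close to $F_s$ in a weighted supremum norm, and has a spatial
gradient that decays fast enough in $v$. Then $\nabla_xF(t)\to\nabla_xF_s$ in
$L^p(\Om\times\R^3)$ at an exponential rate.
\end{theorem}

The range $p<3$ has since been reached for steady problems with prescribed inflow, in
\cite{CHKS,CHK2} and, with an electric field, in \cite{CJ}.

We give a short proof of Theorem \ref{thm:informal} in its precise form, Theorems
\ref{thm:C1} and \ref{thm:W1p} below. Like \cite{CK2}, we start from the $L^\infty$ theory
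of \cite{EGKM}. We quote no estimate on derivatives. The simplification comes from three
observations.

\begin{enumerate}
\item The kinetic distance satisfies an elementary product inequality, \eqref{cube}. With
H\"older's inequality along a chord, it replaces the nonlocal-to-local lemma of
\cite{GKTT,CK1,CK2}. It also gives the range $p<3$ at once.
\item The terms that gain regularity are integrals in $(t,x)$ against kernels with
integrable derivatives, so we only differentiate explicit kernels. Boundary charts,
stochastic cycles and integrations by parts are not needed. Time is treated like space,
so no separate decay theory for $\p_tF$ is needed either.
\item The remaining terms form a contraction in $\|h\|+\eta[h]$, where $\|h\|$ is a
supremum norm and $[h]$ is a weighted gradient norm, uniformly for small $\eta\ge0$.
Comparing $\eta=0$ with $\eta>0$ proves differentiability and the estimate together, for
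both problems. In \cite{CK2} the estimate is a priori, and differentiability rests on
approximation schemes from \cite{GKTT,CK1}.
\end{enumerate}

Several ingredients come from earlier work. Iterating Duhamel's formula to gain regularity
goes back to Vidav \cite{V} and to the mixture lemma of Liu and Yu \cite{LY}. The splitting
into short and long flights is used for this problem in \cite{CK1,CK2}. Changes of
variables from velocity to position, in the interior and on the wall, appear in
\cite{CHK1}, and the one on the wall also in \cite{CK1,CK2}. The kinetic distance, and the
cancellation of its singularity in the boundary flux, are from \cite{G,GKTT}. Measuring
source terms by a negative power of the distance to the wall, which is integrable along
chords, follows \cite{CCHS,CHK2}. Of these, \cite{CHK2} is closest to the present approach.
It treats the steady inflow problem for data that are small together with their
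derivatives.

\medskip
\noindent\textbf{Notations.}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The
constants depend only on the domain and on the exponents $\theta,\tilde\theta,\beta,p$
below. In particular they do not depend on $\nabla T_W$. We set
$\langle v\rangle=\sqrt{1+|v|^2}$. For functions of $(x,v)$, $\|\cdot\|_p$ is the norm of
$L^p(\Om\times\R^3)$, and the supremum $\|\cdot\|_\infty$ includes the non-grazing boundary
values. Spatial gradients of functions defined on $\p\Om$ are tangential.

\section{Results}

\subsection{Basic setting}
Let $\Om=\{\xi<0\}$ be bounded and convex, with $\xi\in C^3(\R^3)$, $\p\Om=\{\xi=0\}$ and
\begin{equation}\label{convex}
v\cdot\nabla^2\xi(x)v\gtrsim|v|^2\qquad\text{for }x\in\bar\Om,\ v\in\R^3.
\end{equation}
Then $\nabla\xi\ne0$ on $\p\Om$, $n=\nabla\xi/|\nabla\xi|$, and
$|\xi|\sim\operatorname{dist}(\cdot,\p\Om)$ in $\Om$. The incoming set $\gamma_-$ and the
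grazing set $\gamma_0$ are the parts of $\p\Om\times\R^3$ where $n\cdot v<0$ and
$n\cdot v=0$.

\begin{definition}
The kinetic distance on $\bar\Om\times\R^3$ is
\[
\alpha=\min\{1,\tilde\alpha\},\qquad
\tilde\alpha(x,v)=\big(|v\cdot\nabla\xi(x)|^2+2|\xi(x)|\,v\cdot\nabla^2\xi(x)v\big)^{1/2}.
\]
We put $\PP=\{\alpha>0\}$, which omits exactly $\gamma_0$ and $\{v=0\}$. On $\PP$ we define
\[
\tb(x,v)=\max\{s\ge0:x-sv\in\bar\Om\},\qquad \xb=x-\tb v.
\]
\end{definition}

The weight in \cite{CK2} is a smooth truncation of $\tilde\alpha$, and is comparable to
$\alpha$.

\subsection{Main result}
By rescaling $t,x,v$ and $F$, we may take $T_0=1$ and give $F$ the total mass of
$\mu=\frac1{2\pi}e^{-|v|^2/2}$. Let
\[
\Gamma(b,h)=\frac{Q(\sqrt\mu b,\sqrt\mu h)+Q(\sqrt\mu h,\sqrt\mu b)}{2\sqrt\mu},\qquad
\nu[h](v)=2\pi\int_{\R^3}|v-u|\sqrt{\mu(u)}\,h(u)\dd u,
\]
and set $\nu=\nu[\sqrt\mu]$ and $Kh=2\Gamma(\sqrt\mu,h)+\nu h$. For $x\in\p\Om$ let
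\[
m=\frac{M_W}{\sqrt\mu},\qquad
Zh(t,x)=\int_{\R^3}h(t,x,u)\sqrt{\mu(u)}\,(n(x)\cdot u)_+\dd u.
\]
Write $F_s=\mu+\sqrt\mu f_s$ and $F=F_s+\sqrt\mu f$, with $f(0)=f_0$. Since $Z\sqrt\mu=1$,
the steady and the dynamical problem become
\begin{align}
(v\cdot\nabla_x+\nu)f_s&=Kf_s+\Gamma(f_s,f_s),
& f_s|_{\gamma_-}&=mZf_s+m-\sqrt\mu,\label{steady}\\
(\p_t+v\cdot\nabla_x+\nu)f&=Kf+\Gamma(2f_s+f,f),
& f|_{\gamma_-}&=mZf.\label{dynamic}
\end{align}
We call $f_0$ \emph{admissible} if it is continuous away from $\gamma_0$,
$\iint f_0\sqrt\mu=0$, and $f_0=mZf_0$ on $\gamma_-$. The following result is our starting
point.

\begin{proposition}[\cite{EGKM}, Theorem 1.1 and the dynamical stability theorem]
\label{prop:EGKM}
Let $W=\langle v\rangle^\beta e^{\theta|v|^2}$ with $\beta>4$ and $0\le\theta<\frac14$. Let
$T_W$ be continuous, with $\|T_W-1\|_\infty$ small. Then \eqref{steady} has a unique small
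solution with $\iint f_s\sqrt\mu=0$. If $f_0$ is admissible and $\|Wf_0\|_\infty$ is small,
then \eqref{dynamic} has a unique solution. Both solutions are continuous away from
$\gamma_0$ and satisfy their equations along characteristics. For some $\lambda>0$,
\[
\|Wf_s\|_\infty\lesssim\|T_W-1\|_\infty,\qquad
e^{\lambda t}\|Wf(t)\|_\infty\lesssim\|Wf_0\|_\infty .
\]
\end{proposition}

From now on we fix $0<\tilde\theta<\theta<\frac14$ and set
\[
w=e^{\theta|v|^2},\qquad \tw=e^{\tilde\theta|v|^2},\qquad \Theta=1+\|\nabla T_W\|_\infty .
\]
We shall often use that $\langle v\rangle^j\tw\lesssim w$ for each fixed $j$. The
polynomial factor in $W$ is immaterial. If $\|T_W-1\|_\infty$ and $\|wf_0\|_\infty$ are
small, then, as the Appendix shows,
\begin{equation}\label{sup}
\|wf_s\|_\infty\lesssim\|T_W-1\|_\infty,\qquad
e^{\lambda t}\|wf(t)\|_\infty\lesssim\|wf_0\|_\infty .
\end{equation}
We decrease $\lambda$ if necessary so that $\lambda\le\nu_0/2$, where $\nu_0=\inf\nu>0$.

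\begin{theorem}\label{thm:C1}
There is $\delta_0>0$, depending only on the domain, $\theta$ and $\tilde\theta$, such that
the following holds whenever $T_W\in C^1(\p\Om)$ and $\|T_W-1\|_\infty\le\delta_0$.

\smallskip
\textup{(i)} The gradient $\nabla_xf_s$ exists and is continuous on $\PP$, and
\begin{equation}\label{C1s}
\|\tw\alpha\nabla_xf_s\|_\infty\lesssim\|T_W-1\|_{C^1(\p\Om)} .
\end{equation}

\textup{(ii)} Let $f_0$ be admissible with $\|wf_0\|_\infty\le\delta_0$, and let
$\tw\alpha\nabla_xf_0$ be bounded and continuous on $\PP$. Then $\nabla_{t,x}f$ exists and
is continuous on $[0,\infty)\times\PP$ outside $\{t=\tb\}$. It is the weak derivative of
$f$, and for $t\ge0$,
\begin{equation}\label{C1d}
e^{\lambda t}\|\tw\alpha\nabla_xf(t)\|_\infty\lesssim
\|\tw\alpha\nabla_xf_0\|_\infty+\Theta\|wf_0\|_\infty .
\end{equation}

\textup{(iii)} Suppose in addition that
$f_1:=-v\cdot\nabla_xf_0-\nu f_0+Kf_0+\Gamma(2f_s+f_0,f_0)$ satisfies $f_1=mZf_1$ on
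$\gamma_-$. Then $\nabla_{t,x}f$ exists and is continuous on all of $[0,\infty)\times\PP$.
\end{theorem}

\begin{theorem}\label{thm:W1p}
Let $0<p<3$. Under the hypotheses of \textup{(i)} and of \textup{(ii)} respectively,
\begin{align*}
\|\nabla_xf_s\|_p&\lesssim\|T_W-1\|_{C^1(\p\Om)},\\
e^{\lambda t}\|\nabla_xf(t)\|_p&\lesssim e^{\lambda t}\|\tw\alpha\nabla_xf(t)\|_\infty
\lesssim\|\tw\alpha\nabla_xf_0\|_\infty+\Theta\|wf_0\|_\infty .
\end{align*}
\end{theorem}

\begin{remark}
Together with Proposition \ref{prop:EGKM} and \eqref{sup}, these statements contain
Theorems 2 and 3 of \cite{CK2}. As there, neither $\nabla T_W$ nor $\nabla_xf_0$ has to be
small. In \cite{CK2} it is also assumed that $wf_1$ is bounded and that $f_1$ satisfies the
boundary condition. We never use the first assumption, and use the second only in (iii).
\end{remark}

\begin{remark}
Differentiability refers to $t$ and $x$, since no velocity derivative of $f_0$ is assumed,
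here or in \cite{CK2}. Interior points with $v=0$, where $\alpha$ also vanishes, are treated
in Remark \ref{rem:zero}.
\end{remark}

\noindent\textbf{Outline.}
Section \ref{sec:prelim} contains the facts we need about $\alpha$ and the collision
operators, and puts both problems in one integral form. Theorem \ref{thm:C1} is proved in
Section \ref{sec:C1}, and Theorem \ref{thm:W1p} in Section \ref{sec:W1p}.

\section{Preliminary}\label{sec:prelim}

We write $\kappa(y)=|y|^{-1}e^{-c|y|^2}$, where $c>0$ may decrease from line to line.

\subsection{Properties of the kinetic distance and the collision operators}

\begin{lemma}\label{lem:chord}
The functions $\tb$ and $\xb$ are $C^1$ on $\PP$. For $(x,v)\in\PP$ and any $\psi\ge0$,
\begin{gather}
\alpha(x-sv,v)\sim\alpha(x,v)\ \text{ for }0\le s\le\tb,\qquad
|\nabla_x\tb|+|\nabla_x\xb|\lesssim\frac{\langle v\rangle}{\alpha(x,v)},\label{velocity}\\
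\int_0^{\tb}\psi(s)\,|\xi(x-sv)|^{-1/3}\dd s\lesssim
\frac{\|\psi\|_{L^3(\R_+)}}{\alpha(x,v)} .\label{chord}
\end{gather}
\end{lemma}

\begin{proof}
The line through $x$ with direction $v$ meets $\bar\Om$ in a chord
$\{\xb+sv:0\le s\le L\}$ with $L>0$. The function $\varphi(s)=\xi(\xb+sv)$ vanishes at $0$
and $L$, and $\varphi''\sim|v|^2$. Comparison with parabolas gives
\[
|\varphi(s)|\sim|v|^2s(L-s),\qquad |\varphi'(0)|\sim|\varphi'(L)|\sim|v|^2L .
\]
On the chord, $\tilde\alpha^2=(\varphi')^2+2|\varphi|\varphi''$, and both terms are
$\lesssim|v|^4L^2$. For a small constant $c$, the first term is $\gtrsim|v|^4L^2$ when
$\min\{s,L-s\}\le cL$, and the second is $\gtrsim|v|^4L^2$ otherwise. Hence
$\tilde\alpha\sim|v|^2L\sim|n(\xb)\cdot v|$ on the whole chord. The implicit function
theorem, applied to $\xi(x-\tb v)=0$, shows that $\tb$ is $C^1$ with
$\nabla_x\tb=n(\xb)/(n(\xb)\cdot v)$. This proves \eqref{velocity}.

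Next, $\int_0^L|\varphi|^{-1/2}\dd s\lesssim|v|^{-1}\int_0^L(s(L-s))^{-1/2}\dd s=\pi/|v|$.
By H\"older's inequality the left side of \eqref{chord} is
$\lesssim\|\psi\|_{L^3}|v|^{-2/3}$. Finally $\alpha\le\alpha^{2/3}\lesssim|v|^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:cube}
For $x\in\Om$, choose orthonormal coordinates $u=(u_\parallel,u_3)$ in which $\nabla\xi(x)$
lies on the third axis. Then
\begin{equation}\label{cube}
\tilde\alpha(x,u)^3\gtrsim|\xi(x)|\,|u_3|\,|u_\parallel|^2 .
\end{equation}
Consequently, uniformly in $v\in\R^3$,
\begin{equation}\label{average}
\int_{\R^3}\frac{\kappa(v-u)}{\alpha(x,u)}\dd u\lesssim|\xi(x)|^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{convex}, $\tilde\alpha^2\gtrsim(|\nabla\xi|^2+|\xi|)u_3^2+|\xi||u_\parallel|^2$,
and $|\nabla\xi|^2+|\xi|\gtrsim1$ on $\bar\Om$. Thus $\tilde\alpha\gtrsim|u_3|$ and
$\tilde\alpha^2\gtrsim|\xi||u_\parallel|^2$. Their product is \eqref{cube}.

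Since $1/\alpha\le1+1/\tilde\alpha$ and $\kappa\in L^1$, for \eqref{average} it remains to
bound
\[
\int_\R\frac{e^{-c|v_3-u_3|^2}}{|u_3|^{1/3}}\dd u_3
\int_{\R^2}\frac{e^{-c|v_\parallel-u_\parallel|^2}}
{|v_\parallel-u_\parallel|\,|u_\parallel|^{2/3}}\dd u_\parallel .
\]
Both factors are bounded in $v$. For the second, use
$X^{-1}Y^{-2/3}\le X^{-5/3}+Y^{-5/3}$ and $\frac53<2$.
\end{proof}

The next lemma is classical (see \cite[Chapter 3]{Gl}). We include the proof to fix the
weights.

\begin{lemma}\label{lem:collision}
We have $\nu\sim\langle v\rangle$ and $|\nabla\nu|\lesssim1$. The operator $K$ has a kernel
$\kk(v,u)$, smooth for $u\ne v$, such that for $0\le\vartheta\le\theta$,
\begin{equation}\label{k}
\Big(|\kk|+\frac{|v-u|}{\langle v\rangle}|\nabla_{v,u}\kk|\Big)
e^{\vartheta(|v|^2-|u|^2)}\lesssim\kappa(v-u).
\end{equation}
For functions $b,h$ of the velocity,
\begin{equation}\label{Gamma}
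w|\Gamma(b,h)|\lesssim\nu\|wb\|_\infty\|wh\|_\infty,\qquad
\tw|\Gamma(b,h)|\lesssim\|wb\|_\infty\big(\nu\tw|h|+\kappa*|\tw h|\big).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\nu$ follow from its definition. We have
$\Gamma(b,h)=\Gamma_+(b,h)-\frac12(h\nu[b]+b\nu[h])$, where
\[
\Gamma_+(b,h)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,b(u')h(v')\dd\omega\dd u .
\]
The first bound in \eqref{Gamma} follows from $|v|^2\le|u'|^2+|v'|^2$.

Put $y=v'-v$, which is parallel to $\omega$, and $z=u'-v$, which is orthogonal to $y$. The
measure $|(v-u)\cdot\omega|\dd\omega\dd u$ becomes $2|y|^{-1}\dd z\dd y$ with $z\in y^\perp$.
This is $2\boldsymbol\delta(y\cdot z)\dd z\dd y$ on $\R^6$, where $\boldsymbol\delta$ is the
Dirac mass. Hence $\Gamma_+$ is symmetric in $b,h$. Renaming $v'$ as $u$, we get
\begin{equation}\label{Carleman}
\Gamma_+(b,h)=\int_{\R^3}\kk_b(v,u)h(u)\dd u,\qquad
\kk_b=\frac2{|v-u|}\int_{z\perp v-u}\sqrt{\mu(u+z)}\,b(v+z)\dd z .
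\end{equation}
In the last integral,
\[
|v|^2\le|u|^2+|v+z|^2,\qquad
|u+z|^2+|v+z|^2=\tfrac12|v-u|^2+2\big|z+\tfrac{u+v}2\big|^2 .
\]
Therefore
\[
|\kk_b(v,u)|\frac{\tw(v)}{\tw(u)}\lesssim\frac{\|wb\|_\infty}{|v-u|}
\int_{z\perp v-u}e^{-(\theta-\tilde\theta)(|u+z|^2+|v+z|^2)}\dd z
\lesssim\|wb\|_\infty\,\kappa(v-u).
\]
Also $|\nu[b]|\lesssim\nu\|wb\|_\infty$ and
$e^{-(\theta-\tilde\theta)|v|^2}|v-u|\sqrt{\mu(u)}\lesssim\kappa(v-u)$. This proves the
second bound in \eqref{Gamma}.

Taking $b=\sqrt\mu$ in \eqref{Carleman} gives Grad's formula
\[
\kk=\frac{C_1}re^{-(r^2+q^2)/8}-C_2\,re^{-(|v|^2+|u|^2)/4},\qquad
r=|v-u|,\quad q=\frac{|v|^2-|u|^2}r .
\]
For the first term, \eqref{k} follows from $|v|^2-|u|^2\le\frac12(r^2+q^2)$,
$r|\nabla_{v,u}q|\lesssim|v|+r$ and $\theta<\frac14$. For the second it is immediate.
\end{proof}

\subsection{Integral form and function spaces}
We treat the two problems together, with the following dictionary. In the steady case $f$
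stands for $f_s$, viewed as a function of $(t,x,v)$ that is constant in $t$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 &\text{steady}&\text{dynamical}\\ \hline
\text{time interval }I&\R&[0,\infty)\\
\text{rate }\lambda&0&\text{as in \eqref{sup}}\\
\text{flight time }\tau&\tb&\min\{t,\tb\}\\
\text{interface }\Sigma&\emptyset&\{t=\tb\}\\
\text{background }a&0&f_s\\
\text{reduced flux }Z_0h&Zh&Zh-e^{-\lambda t}(Zh)|_{t=0}\\
\text{data term }E&e^{-\nu\tb}\big(m(\xb,v)-\sqrt\mu\big)
 &e^{-\nu\tau-\lambda(t-\tau)}f_0(x-\tau v,v)\\
\text{size of the data }M_0&\|T_W-1\|_\infty&\|wf_0\|_\infty\\
\text{size of its gradient }M_1&\|\nabla T_W\|_\infty&\|\tw\alpha\nabla_xf_0\|_\infty
\end{array}
\]
For a continuous $\psi$ with values in $[0,1]$, and for $z$ defined on $I\times\p\Om$, let
\begin{align*}
S_\psi g(t,x,v)&=\int_0^\tau\psi(s)e^{-\nu s}g(t-s,x-sv,v)\dd s,\\
Bz(t,x,v)&=\mathbf 1_{t-\tb\in I}\,e^{-\nu\tb}m(\xb,v)z(t-\tb,\xb).
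\end{align*}
Write $S=S_1$ and set
\[
R=BZ_0,\qquad A=SK,\qquad N(h)=S\Gamma(2a+h,h).
\]
The boundary conditions for $f$ and $f_0$ give $E+Rf=e^{-\nu\tau}f(t-\tau,x-\tau v,v)$. In
both cases, Duhamel's formula therefore reads
\begin{equation}\label{mild}
f=E+Rf+Af+N(f)\qquad\text{on }I\times\PP .
\end{equation}

\begin{definition}
Let $D=(\nu^{-1}\p_t,\nabla_x)$ and
\[
\|h\|=\sup_{I\times\PP}e^{\lambda t}w|h|,\qquad
[h]=\sup_{(I\times\PP)\setminus\Sigma}e^{\lambda t}\tw\alpha|Dh|,\qquad
\|h\|_{(\eta)}=\|h\|+\eta[h].
\]
The space $X_0$ consists of the Borel functions on $I\times\PP$ with
$\|h\|_{(0)}:=\|h\|<\infty$. The space $X_1$ consists of the continuous $h\in X_0$ such
that $Dh$ exists off $\Sigma$, is continuous there up to the boundary, and has
$[h]<\infty$. For $\eta>0$, $X_\eta$ is $X_1$ with the norm $\|\cdot\|_{(\eta)}$. For
functions on $I\times\p\Om$ we put
\[
|z|_{(\eta)}=\sup e^{\lambda t}|z|+\eta\sup e^{\lambda t}|\nabla_{t,x}z|,
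\]
and require $z\in C^1$ when $\eta>0$.
\end{definition}

Each $X_\eta$, $\eta\ge0$, is a Banach space. A bound on $\|h\|_{(\eta)}$ will always
include the assertion that $h\in X_\eta$, and likewise for $|z|_{(\eta)}$. The norms of the
time-independent functions $f_0$ and $a$ are taken with $\lambda=0$. By \eqref{sup},
$\|f\|\lesssim M_0$.

We record three properties of $\Sigma$. First, it is a union of characteristics. Second,
$x-tv\in\p\Om$ on $\Sigma$, so for fixed $v$ a line parallel to a coordinate axis in
$(t,x)$ meets $\Sigma$ at most twice. Hence every $h\in X_1$ is locally Lipschitz in
$(t,x)$, and its pointwise derivatives are weak derivatives, also at fixed $t$. Third, for
fixed $(t,x)$ the set $\{v:(t,x,v)\in\Sigma\}$ is null, unless $t=0$ and $x\in\p\Om$. In
that case it consists of incoming velocities, which do not enter $Z$.

\section{Weighted $C^1$ estimate, uniformly in time}\label{sec:C1}

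Let $0<\e<1$. Choose a smooth $\psi_\e:\R\to[0,1]$ equal to $1$ for $s\le\e/2$ and to $0$
for $s\ge\e$. We split $A$ into short and long flights:
\[
A=A_<+A_>,\qquad A_<=S_{\psi_\e}K,\qquad A_>=S_{1-\psi_\e}K .
\]
With $\rho=A_<f+N(f)$, equation \eqref{mild} says that $f=E+Rf+A_>f+\rho$. Inserting this
in the term $Af$ of \eqref{mild} gives
\[
f=(1+A)E+(1+A)Rf+AA_>f+A\rho+N(f).
\]
Inserting it once more, in $Rf$, gives
\begin{align}
f={}&(1+A)(1+R)E\label{data}\\
&+\big((1+A)R+A\big)\big(A_<f+N(f)\big)+N(f)\label{small}\\
&+(1+A)\big(R^2f+RA_>f\big)+AA_>f.\label{smooth}
\end{align}
We shall show that \eqref{data} is as regular as the data, that \eqref{small} is a
contraction applied to $f$, and that \eqref{smooth} lies in $X_1$ for every $f\in X_0$.

Throughout this section $0\le\eta\le1/\Theta$, and no constant depends on $\eta$. Constants
that depend on $\e$ are written $C_\e$. Since $\frac1{2T}-\frac14>\theta$ for $T$ near $1$,
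we may take $\delta_0\le\frac12$ so small that
\begin{equation}\label{m}
wm\lesssim1,\qquad w|m-\sqrt\mu|\lesssim\|T_W-1\|_\infty,\qquad
w|\nabla_xm|\lesssim\|\nabla T_W\|_\infty .
\end{equation}

\subsection{Preparation for \eqref{data} and \eqref{small}}

\begin{lemma}\label{lem:transport}
If $e^{\lambda t}w|g|\le c_0\nu$, then $\|S_\psi g\|\lesssim c_0$. Suppose also that $g$ is
continuous on $I\times\PP$. Suppose that at the points off $\Sigma$ with $x\in\Om$, $Dg$ is
continuous and
\[
e^{\lambda t}\tw|Dg|\le c_1\nu/\alpha+c_2|\xi|^{-1/3}.
\]
Then $S_\psi g\in X_1$ and
$[S_\psi g]\lesssim c_0+c_1+c_2\|\psi e^{-\nu_0s/2}\|_{L^3(\R_+)}$.
\end{lemma}

\begin{proof}
The first claim follows from $e^{-\nu s}e^{-\lambda(t-s)}\le e^{-\lambda t}e^{-\nu s/2}$.
Continuity of $S_\psi g$ follows from that of $g$ and $\tau$. Off $\Sigma$, the function
$\tau$ is $C^1$ with $|D\tau|\lesssim\langle v\rangle/\alpha$, and
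\[
DS_\psi g=\psi(\tau)e^{-\nu\tau}g(t-\tau,x-\tau v,v)\,D\tau+S_\psi Dg .
\]
Indeed, by \eqref{chord} an $s$-interval of small length $\ell$ contributes $O(\ell^{1/3})$
to $S_\psi Dg$, locally uniformly on $I\times\PP$. So at interior points we may
differentiate the integral over $[0,(1-\ell)\tau]$ and let $\ell\to0$. For the same reason
the right side is continuous up to the boundary.

Multiply the formula by $e^{\lambda t}\tw\alpha$. The first term is then
$\lesssim c_0\langle v\rangle^2\tw/w\lesssim c_0$. In the second term, bound the $c_1$ part
by \eqref{velocity} and the $c_2$ part by \eqref{chord}.
\end{proof}

\begin{lemma}\label{lem:bounded}
For $b,h\in X_\eta$,
\begin{gather}
\|Ah\|_{(\eta)}\lesssim\|h\|_{(\eta)},\qquad
\|S\Gamma(b,h)\|_{(\eta)}\lesssim\|b\|_{(\eta)}\|h\|_{(\eta)},\label{A}\\
\|A_<h\|_{(\eta)}\lesssim\e^{1/3}\|h\|_{(\eta)}\quad\text{if }\eta\le\e,\label{short}\\
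\|Rh\|_{(\eta)}\lesssim|Zh|_{(\eta)}\lesssim\|h\|_{(\eta)},\qquad
\|E\|_{(\eta)}\lesssim M_0+\eta M_1.\label{R}
\end{gather}
In \eqref{A}, the norm of $b$ may be taken with $\lambda=0$. The first inequality in
\eqref{R} holds for every $h\in X_0$ with $|Zh|_{(\eta)}<\infty$.
\end{lemma}

\begin{proof}
For $\eta=0$ everything follows directly from \eqref{k}, \eqref{Gamma}, \eqref{m} and the
first claim of Lemma \ref{lem:transport}. Moreover $\|A_<h\|\lesssim\e\|h\|$. Now let
$\eta>0$.

\smallskip
\textit{Proof of \eqref{A} and \eqref{short}.}
Write $Kh$, $\Gamma_+(b,h)$ and $\nu[h]$ as integrals in $u$, using \eqref{Carleman}. At a
given $(t,x,v)$, the integrands are continuous for almost every $u$, and locally they are
$O(\kappa(v-u))$. For $x$ in a compact subset of $\Om$ we have
$\alpha(x,u)\ge c\min\{1,|u|\}$, so their difference quotients in $(t,x)$ are
$O\big(\kappa(v-u)(1+|u|^{-1})\big)$. Here we use the symmetry of $\Gamma_+$ when the
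difference falls on $b$.

These majorants are uniformly integrable in $u$, and $\Sigma$ removes only a null set of
$u$. Hence the three functions are continuous on $I\times\bar\Om\times\R^3$, and for
$x\in\Om$ they may be differentiated under the integral sign. Their derivatives are
continuous on $I\times\Om\times\R^3$, even across $\Sigma$.

For the time derivative, the factor $\nu(u)/\nu(v)\lesssim\langle v-u\rangle$ is absorbed
in $\kappa$. So \eqref{k}, \eqref{Gamma} and \eqref{average} give
\begin{align*}
e^{\lambda t}\tw|DKh|&\lesssim[h]\,|\xi|^{-1/3},\\
e^{\lambda t}\tw|D\Gamma(b,h)|&\lesssim
\big(\|b\|[h]+[b]\|h\|\big)\big(\nu/\alpha+|\xi|^{-1/3}\big).
\end{align*}
Lemma \ref{lem:transport} now yields \eqref{A}. It also yields
$[A_<h]\lesssim\|h\|+\e^{1/3}[h]$, and hence \eqref{short}.

\smallskip
\textit{Proof of \eqref{R}.}
Fix $u\ne0$, and consider $(u\cdot\nabla\xi(x))_+\,h(t,x,u)$ on the convex set
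$I\times\bar\Om$, with the value $0$ at grazing points. It is continuous. Since
$|u\cdot\nabla\xi|\le\tilde\alpha\lesssim\langle u\rangle\alpha$, it is Lipschitz, with
$(t,x)$-gradient $\lesssim e^{-\lambda t}(\|h\|+[h])$ uniformly in $u$. Given a point of
$I\times\p\Om$, it is $C^1$ near that point for almost every $u$. Integrate against
$\sqrt{\mu(u)}\dd u$, restrict to $\p\Om$, and divide by $|\nabla\xi|$. By dominated
convergence $Zh\in C^1$, $\p_tZh=Z\p_th$, and $|Zh|_{(\eta)}\lesssim\|h\|_{(\eta)}$.

Next let $z\in C^1(I\times\p\Om)$. The chain rule, \eqref{velocity} and \eqref{m} give
\[
[Bz]\lesssim\Theta\sup e^{\lambda t}|z|+\sup e^{\lambda t}|\nabla_{t,x}z| .
\]
As $\eta\Theta\le1$, it follows that
\begin{equation}\label{B}
\|Bz\|+\eta[Bz]\lesssim|z|_{(\eta)} .
\end{equation}
Take $z=Z_0h$, for which $|z|_{(\eta)}\lesssim|Zh|_{(\eta)}$. In the dynamical case $z$
vanishes at $t=0$, so $Bz$ is continuous across $\Sigma$. This proves the bound on $Rh$.

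The function $E$ is continuous. In the steady case its bound follows from
\eqref{velocity} and \eqref{m}. In the dynamical case, $E=e^{-\nu t}f_0(x-tv,v)$ for
$t<\tb$, and we use \eqref{velocity} and $|v|\lesssim\nu$. For $t>\tb$ we have
$E=B(e^{-\lambda t}Zf_0)$. There we use \eqref{B} and the flux bound just proved, applied
to $e^{-\lambda t}f_0$.
\end{proof}

\subsection{Preparation for \eqref{smooth}}

\begin{lemma}\label{lem:smoothing}
For every $h\in X_0$,
\[
\|R^2h\|_{(\eta)}+\|RA_>h\|_{(\eta)}+\|AA_>h\|_{(\eta)}\le C_\e\|h\| .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: from wall to wall.}
Let $z=Z_0h$, so that $Rh=Bz$ and $|z|_{(0)}\lesssim\|h\|$. By \eqref{R} it suffices to
show that $|ZBz|_{(1)}\lesssim|z|_{(0)}$.

Fix $x\in\p\Om$. By strict convexity, $(s,y)\mapsto u=(x-y)/s$ maps
$(0,\infty)\times(\p\Om\setminus\{x\})$ bijectively onto $\{n(x)\cdot u>0\}$. Its inverse
is $(\tb,\xb)$, and $\mathrm du=s^{-3}|n(y)\cdot u|\dd s\dd S_y$. Hence
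\begin{gather*}
ZBz(t,x)=\int_I\int_{\p\Om}J(t-t',x,y)\,z(t',y)\dd S_y\dd t',\\
J(s,x,y)=\mathbf 1_{s>0}\,\frac{\{n(x)\cdot(x-y)\}\{n(y)\cdot(y-x)\}}{s^5}\,
e^{-\nu(u)s}M_W(y,u).
\end{gather*}
Put $r=|x-y|$. Each factor in braces is $O(r^2)$, by Taylor's formula for $\xi$. Their
$x$-derivatives along a unit vector $\mathbf e$ tangent at $x$ are
$\p_{\mathbf e}n(x)\cdot(x-y)$ and $(n(x)-n(y))\cdot\mathbf e$, and both are $O(r)$. Since
$1/s=|u|/r$ and $r\lesssim1$, differentiating the other factors in $s$ or $x$ multiplies
them by $O(\langle u\rangle^3/r)$. Also $M_W\lesssim e^{-|u|^2/3}$. Thus $J$ is $C^1$ in
$(s,x)$ for $x\ne y$, and
\[
\int_0^\infty e^{\lambda s}\big(|J|+r|\nabla_{s,x}J|\big)\dd s
\lesssim\int_0^\infty\frac{r^4}{s^5}e^{-r^2/4s^2}\dd s=8 .
\]
As $\int_{\p\Om}r^{-1}\dd S_y\lesssim1$, differentiating $J$ gives the required bound.

To justify the differentiation, multiply $J$ by $1-\psi_1(r/\ell)$, where $\psi_1$ is the
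cutoff above with $\e=1$. The resulting integral is $C^1$ by dominated convergence. The
cutoff has derivative $O(1/r)$, and $\int_{r<\ell}r^{-1}\dd S_y\lesssim\ell$. So these
integrals converge in $C^1$ as $\ell\to0$.

\smallskip
\textit{Step 2: velocity averages of long flights.}
By \eqref{k}, $g=Kh$ is $C^1$ in the velocity, and
\[
|g(t,y,u)|+|\nabla_ug(t,y,u)|\lesssim e^{-\lambda t}\langle u\rangle w(u)^{-1}\|h\| .
\]
For $(t,x)\in I\times\bar\Om$, let $U_\phi(t,x)=\int\phi(u)A_>h(t,x,u)\dd u$. Then
$e^{\lambda t}|U_\phi|\lesssim\|h\|\|\phi\|_{L^1}$. By convexity, the range of $s$ in $A_>h$
is, up to endpoints, the set of $s>0$ with $(t-s,x-su)\in I\times\Om$. Substituting
$(t',y)=(t-s,x-su)$, we obtain
\[
U_\phi(t,x)=\int_I\int_\Om\frac{1-\psi_\e(s)}{s^3}\,\phi(u)e^{-\nu(u)s}g(t',y,u)\dd y\dd t',
\qquad s=t-t',\quad u=\frac{x-y}s .
\]
Now $(t,x)$ enters only through $s$ and $u$, and the integrand vanishes for $s\le\e/2$.
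For $\phi\in C_c^\infty$ we may differentiate under the integral sign. There $\nabla_x$
acts as $s^{-1}\nabla_u$, and $\p_t$ acts as $\p_s-s^{-1}u\cdot\nabla_u$. Returning to the
variables $(s,u)$, we find that $U_\phi\in C^1$ and
\begin{equation}\label{U}
e^{\lambda t}\big(|U_\phi|+|\nabla_{t,x}U_\phi|\big)\le C_\e\|h\|\,\|\phi\|_*,\qquad
\|\phi\|_*:=\int_{\R^3}\big(|\phi|+|\nabla\phi|\big)\frac{\langle u\rangle^2}{w(u)}\dd u .
\end{equation}
By density, the same holds for all $\phi\in W^{1,1}_{\rm loc}$ with $\|\phi\|_*<\infty$.
Likewise $U_\phi$ is continuous for all $\phi\in L^1$.

Take first $\phi=\kk(v,\cdot)$, so that $U_\phi=KA_>h(\cdot,\cdot,v)$. By \eqref{k}, this
$\phi$ depends continuously on $v$ in the norm $\|\cdot\|_*$, and
$\|\phi\|_*\lesssim\langle v\rangle^3/w(v)\lesssim1/\tw(v)$. Hence Lemma
\ref{lem:transport} applies to $KA_>h$ with $c_0,c_1\le C_\e\|h\|$ and $c_2=0$. This bounds
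$AA_>h$.

Take next $\phi_x=\sqrt{\mu(u)}\,(n(x)\cdot u)_+$ for $x\in\p\Om$. The map
$x\mapsto\phi_x$ is continuous in $\|\cdot\|_*$ and is $C^1$ with values in $L^1$. By the
chain rule, $ZA_>h(t,x)=U_{\phi_x}(t,x)$ is $C^1$, with $|ZA_>h|_{(1)}\le C_\e\|h\|$. Now
\eqref{R} bounds $RA_>h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C1}}
Let $G$ be the sum of \eqref{data} and \eqref{smooth}, computed from the given solution
$f\in X_0$. Let $\Psi(h)$ be the expression \eqref{small} with $h$ in place of $f$. Then
\[
f=G+\Psi(f),\qquad \Psi(0)=0 .
\]

\textit{Step 1: the contraction.}
Suppose that $0\le\eta\le\min\{\e,1/\Theta\}$, and that $a,h_1,h_2$ have
$\|\cdot\|_{(\eta)}$-norm at most $\delta$. Since
$N(h_1)-N(h_2)=S\Gamma(2a+h_1+h_2,h_1-h_2)$, Lemma \ref{lem:bounded} gives
\begin{equation}\label{contraction}
\|\Psi(h_1)-\Psi(h_2)\|_{(\eta)}\le C(\e^{1/3}+\delta)\|h_1-h_2\|_{(\eta)} .
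\end{equation}
Fix $\e$ and $\delta$ so that $C(\e^{1/3}+\delta)\le\frac12$. By Lemmas \ref{lem:bounded}
and \ref{lem:smoothing} and by \eqref{sup}, there is a constant $C_*$, independent of
$\eta$ and $\delta_0$, such that
\[
\|f\|\le C_*M_0,\qquad \|G\|_{(\eta)}\le C_*(M_0+\eta M_1).
\]
Finally decrease $\delta_0$ so that $\delta_0\le\e$ and $4C_*\delta_0\le\delta$. None of
these choices involves $\Theta$ or $M_1$.

\smallskip
\textit{Step 2: the two fixed points coincide.}
Suppose that
\begin{equation}\label{eta}
0<\eta\le\delta_0/\Theta,\qquad \eta M_1\le\delta_0,\qquad \|a\|_{(\eta)}\le\delta .
\end{equation}
Then $\|G\|\le\|G\|_{(\eta)}\le\delta/2$. By \eqref{contraction}, the map
$h\mapsto G+\Psi(h)$ is a contraction of the closed ball of radius $\delta$ in $X_\eta$,
and also of the larger closed ball of radius $\delta$ in $X_0$. It has a fixed point in the
first ball, and its only fixed point in the second is $f$. Hence $f\in X_1$, and
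\begin{equation}\label{final}
\|f\|_{(\eta)}\le2\|G\|_{(\eta)}\le\delta,\qquad [f]\le2C_*\big(\eta^{-1}M_0+M_1\big).
\end{equation}

\textit{Step 3: proof of \textup{(i)} and \textup{(ii)}.}
In the steady case $a=0$ and $M_1\le\Theta$, so $\eta=\delta_0/\Theta$ satisfies
\eqref{eta}. Then $[f_s]\lesssim\Theta M_0+M_1\lesssim M_0+M_1$, which is \eqref{C1s}.

In the dynamical case take $\eta=\delta_0/(\Theta+M_1)$. This does not exceed the previous
value of $\eta$, so $\|f_s\|_{(\eta)}\le\delta$ by the steady case of \eqref{final}. Thus
\eqref{eta} holds, and $[f]\lesssim(\Theta+M_1)M_0+M_1\lesssim\Theta M_0+M_1$. This is
\eqref{C1d}.

\smallskip
\textit{Step 4: proof of \textup{(iii)}.}
Let $\p$ be $\p_t$ or $\p_{x_i}$. Off $\Sigma$, we differentiate Duhamel's formula between
two interior points of a characteristic. This shows that
$(\p_t+v\cdot\nabla_x+\sigma)\p f=H$ along the characteristic, where
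$\sigma=\nu+\nu[f_s+f]$ and
\[
H=\p\big(Kf+\Gamma_+(2f_s+f,f)-f_s\,\nu[f]\big)-f\,\p\nu[f_s+f].
\]
By (i) and the proof of Lemma \ref{lem:bounded}, $\sigma$ is continuous, and $H$ is
continuous for $x\in\Om$, $v\ne0$, including across $\Sigma$. Locally on $I\times\PP$ we
have $H=O(|\xi|^{-1/3})$. Evaluating $\sigma$ and $H$ at $(t-s,x-sv,v)$, we get off $\Sigma$
\begin{equation}\label{ODE}
\p f(t,x,v)=e^{-\int_0^\tau\sigma}\,(\p f)(t-\tau,x-\tau v,v)
+\int_0^\tau e^{-\int_0^s\sigma}H\dd s .
\end{equation}
By \eqref{chord}, the last integral is continuous on $I\times\PP$. It remains to check that
the values of $\p f$ on the two faces $\{0\}\times\PP$ and $(0,\infty)\times\gamma_-$ have
the same limit at the corner $\{0\}\times\gamma_-$.

On the first face, $(\p_tf,\nabla_xf)=(f_1,\nabla_xf_0)$, which is continuous on $\PP$. On
the second, $f=mZf$ with $Zf\in C^1(I\times\p\Om)$. So as $t\to0$, the tangential
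derivatives of $f$ tend to those of $mZf_0=f_0$, and $\p_tf=mZ\p_tf$ tends to $mZf_1=f_1$.
On both faces, equation \eqref{dynamic} determines the normal derivative from the other
derivatives, because $n\cdot v\ne0$. So the normal derivatives agree too.

Thus the weak derivatives of $f$ extend continuously across $\Sigma$, and (iii) follows.
\qed

\begin{remark}\label{rem:zero}
Formula \eqref{ODE} also covers $v=0$. Its steady version has
$\sigma=\nu+\nu[f_s]\ge\nu/2$ for small $\delta_0$, and
$H=\p(Kf_s+\Gamma_+(f_s,f_s))-f_s\,\p\nu[f_s]$, which is continuous on $\Om\times\R^3$. For
$x$ in a compact subset of $\Om$ we have $\tb\ge c/|v|$. So the first term and the part
$s\ge\tb/2$ of the integral are exponentially small as $v\to0$, and $\p f_s$ tends to
$(H/\sigma)(x,0)$ locally uniformly. The dynamical $H$ is therefore continuous at $v=0$,
and $\tau=t$ near such points. Hence $\nabla_xf$, respectively $\alpha\nabla_xf$, is
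continuous there whenever $\nabla_xf_0$, respectively $\alpha\nabla_xf_0$, is.
\end{remark}

\section{$W^{1,p}$ estimate for $p<3$, uniformly in time}\label{sec:W1p}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:W1p}}]
By \eqref{cube} and the rotation invariance of $\tw$,
\[
\iint_{\Om\times\R^3}\frac{\mathrm dx\dd v}{(\tw\alpha)^p}\lesssim
1+\int_\Om\frac{\mathrm dx}{|\xi(x)|^{p/3}}
\int_\R\frac{e^{-p\tilde\theta v_3^2}}{|v_3|^{p/3}}\dd v_3
\int_{\R^2}\frac{e^{-p\tilde\theta|v_\parallel|^2}}{|v_\parallel|^{2p/3}}\dd v_\parallel .
\]
Each of the three integrals is finite for $p<3$. Hence
$\|\nabla_xh\|_p\lesssim\|\tw\alpha\nabla_xh\|_\infty$ for any $h(x,v)$. Apply this to
$f_s$ and $f(t)$, and use \eqref{C1s} and \eqref{C1d}.
\end{proof}

Since $\mu^{-1/2}\nabla_xF_s=\nabla_xf_s$ and $\nabla_xF-\nabla_xF_s=\sqrt\mu\,\nabla_xf$,
Theorem \ref{thm:informal} follows.

\appendix
\section{Remark on the velocity weight}

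We derive \eqref{sup} from Proposition \ref{prop:EGKM}, using only the supremum bounds in
\eqref{k}, \eqref{Gamma} and \eqref{m}. The bound on $f_s$ is immediate, since $w\le W$.

For $f$, apply the proposition with $\theta/2$ in place of $\theta$, and let $\|\cdot\|'$ be
the norm $\|\cdot\|$ with this smaller exponent. Then $f$ exists and
$\|f\|'\lesssim\|wf_0\|_\infty$. For $V\ge1$, write \eqref{mild} as $f=G'+\Psi'(f)$, where
\[
G'=E+Rf+\mathbf 1_{|v|\le V}Af,\qquad \Psi'(h)=\mathbf 1_{|v|>V}Ah+N(h).
\]
Since $wm\lesssim1$ and $|Zf|_{(0)}\lesssim\|f\|'$, we have
$\|G'\|\le C_V\|wf_0\|_\infty$. In either norm, $\mathbf 1_{|v|>V}A$ has operator norm
$O(1/V)$, because $\nu\sim\langle v\rangle$, and $S\Gamma$ is a bounded bilinear map.

Fix $V$ large, and take the data small. Then $G'+\Psi'$ is a $\frac12$-contraction of a ball
of the same small radius in both norms. The two fixed points coincide, so
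$\|f\|\le2\|G'\|\lesssim\|wf_0\|_\infty$.

\end{document}
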